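\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of universality for $2D$ critical\\ first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the vertices of the triangular lattice i.i.d.\ nonnegative weights that vanish with probability $1/2$. Damron, Hanson and Lam proved that the passage time from the origin to distance $n$, divided by $\log n$, converges almost surely to a constant which depends only on the essential infimum of the positive weights. They proved the analogous statement for the variance under the optimal moment condition. We give a short proof of both results. By the six-arm estimate and Menger's theorem, all but finitely many of the nonzero vertices on a Bernoulli geodesic have many substitutes, and one can use the cheapest. The variance then follows from the Efron--Stein inequality.
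\end{abstract}

\section{Introduction}

We realize the triangular lattice $\T$ on the vertex set $\Z^2$ by joining $x$ to $x\pm(1,0)$, $x\pm(0,1)$ and $x\pm(1,-1)$. Its vertices carry i.i.d.\ nonnegative weights $(t_v)$ with distribution function $F$. Paths and circuits are self-avoiding. The passage time of a path is the total weight of its vertices, the first one excepted, and $T(U,V)$ is the infimum of the passage times of paths from $U$ to $V$. Write $\|\cdot\|$ for the $\ell^\infty$ norm, $B(n)=\{x:\|x\|\le n\}$ and $\partial B(n)=\{x:\|x\|=n\}$.

Throughout, the model is critical: $F(0)=1/2$. A vertex is \emph{open} if its weight is zero and \emph{closed} otherwise. Let $N(U,V)$ be the passage time for the Bernoulli weights $\mathbf 1_{\{v\text{ is closed}\}}$. Kesten and Zhang \cite{KZ} proved a central limit theorem for the critical model, and Damron, Lam and Wang \cite{DLW} found the orders of the mean and variance for general weights. Exact constants were first obtained in the Bernoulli case, by Yao \cite{Yao}:
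\begin{equation}\label{eq:yao}
\frac{N(0,\partial B(n))}{\log n}\to\mu:=\frac{1}{2\sqrt3\pi}\quad\text{a.s.},\qquad
\frac{\Var N(0,\partial B(n))}{\log n}\to\sigma^2:=\frac{2}{3\sqrt3\pi}-\frac{1}{2\pi^2}.
\end{equation}
(These are Proposition~3.6 and the result of Section~3.3 in \cite{Yao}. They are stated there for discs; see Remark~\ref{rem:discs}.) Damron, Hanson and Lam \cite{DHL} extended \eqref{eq:yao} to every critical $F$. Their limits involve $F$ only through
\[
I=\inf\{x>0:F(x)>1/2\}.
\]

\begin{thm}[Damron--Hanson--Lam]\label{thm:main}
For every $F$ with $F(0^-)=0$ and $F(0)=1/2$,
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\frac{T(0,\partial B(n))}{\log n}=\frac{I}{2\sqrt3\pi}\quad\text{almost surely.}
\end{equation}
If six independent weights $t_1,\dots,t_6$ satisfy $\E\min\{t_1,\dots,t_6\}^2<\infty$, then also
\begin{equation}\label{eq:var}
\lim_{n\to\infty}\frac{\Var T(0,\partial B(n))}{\log n}=I^2\left(\frac{2}{3\sqrt3\pi}-\frac{1}{2\pi^2}\right).
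\end{equation}
\end{thm}

The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. As in \cite{DHL}, the starting point is \eqref{eq:yao}. The only other inputs are planar duality, Menger's theorem, the RSW theorem, the BK and Efron--Stein inequalities, and the fact that the six-arm exponent exceeds $2$.

\begin{rem}
\begin{enumerate}
\item To our knowledge, the only earlier proof is that of \cite{DHL}. It builds a path inductively through a sequence of outermost closed circuits, using the ``good circuit'' estimates of Kesten, Sidoravicius and Zhang \cite{KSZ}. For the variance it compares two martingales, and it needs bulk, half-plane and three-quarter-plane arm estimates. Here Lemmas~\ref{lem:good} and~\ref{lem:sub} replace the circuit construction and those arm computations, and no martingale is needed.
\item Several ideas are borrowed. The plan of finding a Bernoulli geodesic whose closed vertices have weight close to $I$ is from \cite{DHL}. Cutting passage times at open circuits in dyadic annuli is from \cite{KZ}, and using disjoint paths to obtain moments is from Cox and Durrett \cite{CD}. The six-arm estimate is a standard tool for controlling how large clusters approach each other \cite{CN,SW}, and our count of scales resembles the treatment of arms with defects in \cite{Nolin}. Yao \cite{YaoAsymptotics,YaoShape} relates Bernoulli passage times to chains of open clusters in which consecutive clusters have a common closed neighbor. In that language, we show that consecutive clusters along a geodesic have many common closed neighbors.
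\end{enumerate}
\end{rem}

Below, $c$ and $C$ are positive constants that may change from line to line, and $\|X\|_p$ is the $L^p$ norm of a random variable $X$.

\subsection{Sketch of proofs}

Set $D=T-I\cdot N$, which is nonnegative. By \eqref{eq:yao}, we must show that $D(0,\partial B(n))$ and its variance are both $o(\log n)$.

\subsubsection{Sketch of \eqref{eq:lln}}

Reveal only which vertices are open, and take an infinite geodesic $\gamma$ for $N$. Let $v$ be a closed vertex of $\gamma$. In an annulus around $v$ where $\gamma$ is open, it supplies two open arms. If the annulus does not have six arms, then it has at most three disjoint closed arms, so it contains a circuit with at most three closed vertices. One of the two arcs into which the open arms cut this circuit has at most one closed vertex, and that vertex can be used in place of $v$. Six arms are so rare that this works in order $\log\|v\|$ disjoint annuli, for all but finitely many $v$. The weights of the substitutes are still unrevealed, so their minimum is close to $I$.

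\subsubsection{Sketch of \eqref{eq:var}}

The weights in the $k$-th dyadic annulus affect $D$ only through its value $D_k$ between an open circuit inside that annulus and one outside it. The Efron--Stein inequality therefore bounds the variance of $D$ by a sum of the terms $\E D_k^2$, and the substitutes show that these terms tend to zero.

\section{Preliminaries}

Let $\eta$ be the configuration of open and closed vertices. We may write $t_v=\tau_v\mathbf 1_{\{v\text{ is closed}\}}$, where the $\tau_v$ are i.i.d., independent of $\eta$, and distributed as a weight conditioned to be positive. Their essential infimum is $I$. We use $\bar\prob$ and $\bar\E$ for probability and expectation given $\eta$. The weight of the origin does not enter $T(0,\cdot)$ or $N(0,\cdot)$, so we declare the origin open.

An \emph{annulus} is a set $\{x:r<\|x-v\|\le R\}$, and $v+B(r)$ is its \emph{hole}. A \emph{crossing} of an annulus is a path in it from a neighbor of the hole to a neighbor of the exterior. A \emph{barrier} is a circuit in it that surrounds the hole. In a rectangle, a crossing is a path joining the two long sides and a barrier is a path joining the two short sides. In both cases every barrier meets every crossing, and by planar duality there is an open barrier exactly when there is no closed crossing.

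We use two standard estimates. First, by the RSW theorem (see \cite{Nolin}), there is $\theta<1$ such that any annulus with $R\ge2r$, and any lattice rectangle of aspect ratio $2$, has a closed crossing with probability at most $\theta$. For these regions the BK inequality gives
\begin{equation}\label{eq:bk}
\prob(\text{there are $\ell$ disjoint closed crossings})\le\theta^\ell .
\end{equation}
Second, there are $\alpha>2$ and $C_0\ge1$ such that any annulus with radii $1\le r<R$, whose outer box avoids the origin, satisfies
\begin{equation}\label{eq:six}
\prob(\text{there are six disjoint crossings, two open and four closed})\le C_0(r/R)^\alpha .
\end{equation}
This is the usual a priori six-arm bound; see \cite[Section~4.1]{SW} or \cite[Section~2.2]{YaoShape}. It comes from the five-arm exponent being $2$ \cite[Lemma~5]{KSZ}, together with Reimer's inequality.

\begin{lem}\label{lem:menger}
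If an annulus or rectangle does not have $\ell+1$ disjoint closed crossings, then it has a barrier with at most $\ell$ closed vertices.
\end{lem}

\begin{proof}
By Menger's theorem, some set of at most $\ell$ closed vertices meets every closed crossing. Opening these vertices destroys all closed crossings, and so creates an open barrier.
\end{proof}

Next we introduce the circuits of \cite{KZ}. For $k\ge0$ let $A_k=\{x:2^k\le\|x\|<2^{k+1}\}$. If $A_k$ has an open barrier, choose one by a fixed rule that looks only at $A_k$, and call it $\cO_k$. Put $\cO_{-1}=\{0\}$. For $k\ge0$, let $k^-$ be the largest $j<k$, and $k^+$ the smallest $j>k$, for which $\cO_j$ is defined. Write
\[
\cO_k^\pm=\cO_{k^\pm},\qquad T_k=T(\cO_k^-,\cO_k^+),\qquad N_k=N(\cO_k^-,\cO_k^+),\qquad D_k=T_k-IN_k .
\]
The annuli $A_j$ are disjoint, so
\begin{equation}\label{eq:gap}
\prob(|k^\pm-k|>\ell)\le\theta^\ell .
\end{equation}
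In particular $k^\pm/k\to1$ almost surely, by the Borel--Cantelli lemma.

Travel along an open circuit costs nothing. Hence, if an open circuit $\cO$ meets every path from $U$ to $V$, then
\begin{equation}\label{eq:add}
T(U,V)=T(U,\cO)+T(\cO,V),
\end{equation}
and the same holds for $N$ and $D$. For $2^k\le n\le2^{k+1}$ we get
\begin{equation}\label{eq:sandwich}
0\le T(0,\cO_k^+)-T(0,\partial B(n))\le T_k,\qquad 0\le N(0,\cO_k^+)-N(0,\partial B(n))\le N_k .
\end{equation}

\begin{lem}\label{lem:moments}
For every $p\ge1$, $\sup_k\|N_k\|_p<\infty$.
\end{lem}

\begin{proof}
For $j\ge0$, let $Q_j$ be $[0,2^{j+1}]\times[0,2^j]$ if $j$ is even and $[0,2^j]\times[0,2^{j+1}]$ if $j$ is odd. Let $\pi_j$ be a barrier of $Q_j$ with the least possible number $M_j$ of closed vertices. By Lemma~\ref{lem:menger} and \eqref{eq:bk}, $\prob(M_j\ge\ell)\le\theta^\ell$. Also let $\pi_{-1}$ be the path from $(0,0)$ to $(0,1)$, and $M_{-1}=1$.

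Each $\pi_j$ is a crossing of $Q_{j+1}$, so it meets $\pi_{j+1}$. It also meets $\cO_j$ whenever the latter is defined. Thus $N_k\le\sum_{j=k^-}^{k^+}M_j$, and the Minkowski and Cauchy--Schwarz inequalities give
\[
\|N_k\|_p\le\sum_{j\ge-1}\|M_j\|_{2p}\,\prob(k^-\le j\le k^+)^{1/(2p)} .
\]
By \eqref{eq:gap}, this is bounded uniformly in $k$.
\end{proof}

\begin{rem}\label{rem:discs}
Yao works with the Bernoulli passage time from $0$ to the circle of radius $n$ in the equilateral embedding, counting the weight of the origin. For large $k$ and $2^k\le n<2^{k+1}$, this circle lies between $\partial B(2^{k-1})$ and $\partial B(2^{k+2})$. By \eqref{eq:sandwich}, his variable differs from $N(0,\partial B(n))$ by at most $1+N_{k-1}+N_k+N_{k+1}$. This error is bounded in $L^2$, and hence is almost surely $o(k)$. So both of his limits carry over to \eqref{eq:yao}.
\end{rem}

We now define good annuli. With $\alpha$ and $C_0$ from \eqref{eq:six}, fix $\delta\in(0,1)$ and then integers $\rho\ge2$ and $m\ge1$ such that
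\[
\beta:=(1-\delta)(\alpha-\delta)-\delta>2,\qquad \rho^\delta\ge2C_0,\qquad \theta^{m+1}\le\tfrac12\rho^{\delta-\alpha}.
\]
The \emph{annuli of $v$} are the sets $\{x:\rho^j<\|x-v\|\le\rho^{j+1}\}$ with $j\ge0$ and $\rho^{j+1}<\|v\|$. They are disjoint, and the origin lies outside all of them. Call one of them \emph{good} if
\begin{itemize}
\item[(G1)] it does not have $m+1$ disjoint closed crossings, and
\item[(G2)] it does not have six disjoint crossings of which two are open and four are closed.
\end{itemize}
Let $g(v)$ be the number of good annuli of $v$.

\begin{lem}\label{lem:good}
Almost surely, $g(v)\ge\delta(\log_\rho\|v\|-1)$ for all but finitely many $v$.
\end{lem}

\begin{proof}
The number $L$ of annuli of $v$ satisfies $\rho^{L+1}\ge\|v\|$. They are good independently of each other, and by \eqref{eq:bk} and \eqref{eq:six} each fails to be good with probability at most $\rho^{\delta-\alpha}$. A union bound over the set of annuli that fail gives
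\[
\prob(g(v)<\delta L)\le2^L\rho^{-(\alpha-\delta)(1-\delta)L}\le\rho^{-\beta L}\le(\rho/\|v\|)^\beta .
\]
Since $\beta>2$, this is summable over $v\in\Z^2\setminus\{0\}$.
\end{proof}

\section{Construction of low-weight substitutes}

Fix a configuration $\eta$ for which the almost sure statements above hold. For each $n$, take a path from $0$ to $\partial B(n)$ with the fewest closed vertices. A subsequence of these paths converges to an infinite path $\gamma$ from $0$. Every segment $\gamma[a,b]$ is a geodesic for $N$: not counting $a$, it has exactly $N(a,b)$ closed vertices. Since $\gamma$ is self-avoiding, it eventually leaves every finite set. We stress that $\gamma$ is chosen without looking at $(\tau_v)$.

The following deterministic lemma is the main step.

\begin{lem}\label{lem:sub}
Let $v$ be a closed vertex of $\gamma$ with $g(v)>m$, and let $x$ and $y$ be the vertices just before and just after $v$ on $\gamma$. Then $x$ and $y$ are open, and there is a set $S$ of at least $g(v)-m$ vertices, not depending on $(\tau_w)$, such that
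\[
T(x,y)\le\min_{w\in S}\tau_w .
\]
\end{lem}

\begin{proof}
Consider the outermost good annulus of $v$. By (G1) and Lemma~\ref{lem:menger}, it has a barrier with at most $m$ closed vertices. The path $\gamma$ starts outside this annulus and goes to infinity, so all its visits to the hole occur between its first and last visits to the barrier. Since $\gamma$ is a geodesic, it has at most $m$ closed vertices in the hole. One of them is $v$. Therefore, of the $g(v)-1$ other good annuli, at least $g(v)-m$ contain no closed vertex of $\gamma$.

Let $A$ be one of these. The part of $\gamma$ before $v$ contains a crossing of $A$, and so does the part after $v$. These two crossings are open and disjoint. By (G2), $A$ does not have four disjoint closed crossings, so by Lemma~\ref{lem:menger} it has a barrier with at most three closed vertices. This circuit meets the first crossing at an open vertex $a$ and the second at an open vertex $b$. One of its two arcs from $a$ to $b$ has at most one closed vertex.

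On the other hand, $\gamma[a,b]$ is a geodesic and contains the closed vertex $v$. It follows that $v$ is the only closed vertex of $\gamma[a,b]$, and that the arc has exactly one closed vertex $w\in A$. In particular $x$ and $y$ are open and $T(x,a)=T(b,y)=0$. Using the arc, we obtain
\[
T(x,y)\le T(a,b)\le\tau_w .
\]
Different annuli $A$ give different vertices $w$, and these form $S$.
\end{proof}

List the closed vertices of $\gamma$ in order as $v_1,v_2,\dots$. If $g(v_i)>m$, let $S_i$ be the finite set produced by Lemma~\ref{lem:sub} for $v_i$. Otherwise let $S_i=\{v_i\}$. Put
\[
\xi_i=\min_{w\in S_i}\tau_w-I\ge0 .
\]
If $a$ and $b$ are open vertices of $\gamma$, with $a$ before $b$, then the lemma and the triangle inequality bound $T(a,b)$ by the sum of $I+\xi_i$ over $v_i\in\gamma[a,b]$. This sum has $N(a,b)$ terms, so
\begin{equation}\label{eq:key}
0\le D(a,b)\le\sum_{i:\,v_i\in\gamma[a,b]}\xi_i .
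\end{equation}

It remains to estimate $|S_i|$. Let $z_k$ be the last vertex of $\gamma$ on $\cO_k^+$, and let
\[
n_k=N(0,\cO_k^+)=N(0,z_k).
\]
The closed vertices of $\gamma$ before $z_k$ are exactly $v_1,\dots,v_{n_k}$. Since $N(0,\partial B(2^k))\le n_k\le N(0,\partial B(2^{k^++1}))$ and $k^+/k\to1$, \eqref{eq:yao} gives
\begin{equation}\label{eq:nk}
n_k/k\to\mu\log2 .
\end{equation}
If $v_i\in A_k$, then $v_i$ comes before $z_k$. For large $i$ we thus have $i\le n_k\le C\log\|v_i\|$, and Lemma~\ref{lem:good} shows that
\begin{equation}\label{eq:many}
|S_i|\ge ci\quad\text{for all large }i .
\end{equation}

\section{Universality of the time constant}

We now prove \eqref{eq:lln}. Keep $\eta$ fixed as above. For $\epsilon>0$, the definition of $I$ gives $\prob(\tau_0>I+\epsilon)<1$. By \eqref{eq:many},
\[
\sum_i\bar\prob(\xi_i>\epsilon)=\sum_i\prob(\tau_0>I+\epsilon)^{|S_i|}<\infty .
\]
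Hence $\xi_i\to0$, $\bar\prob$-almost surely. For $2^k\le n<2^{k+1}$, apply \eqref{eq:key} with $a=0$ and $b=z_k$ to get
\[
I\,N(0,\partial B(n))\le T(0,\partial B(n))\le T(0,z_k)\le In_k+\sum_{i=1}^{n_k}\xi_i=In_k+o(k).
\]
After division by $\log n$, both ends tend to $I\mu$, by \eqref{eq:yao} and \eqref{eq:nk}. This holds $\bar\prob$-almost surely for almost every $\eta$, which proves \eqref{eq:lln}. \qed

\section{Universality of the limiting variance}

In this section we assume the moment condition. If $\tau_1,\tau_2,\dots$ are independent copies of $\tau_0$, it says that
\[
\E\min\{\tau_1,\dots,\tau_6\}^2=2^6\,\E\min\{t_1,\dots,t_6\}^2<\infty .
\]
We begin with a crude bound, in which the exponent is unimportant.

\begin{lem}\label{lem:crude}
For every $\eta$ and all open vertices $x,y$, we have $\bar\E\,T(x,y)^2\le C\,N(x,y)^{18}$.
\end{lem}

\begin{proof}
We may assume that $\ell=N(x,y)\ge1$. A geodesic for $N$ from $x$ to $y$ has at most $\ell$ maximal runs of closed vertices. Each run is flanked by open vertices $a,b$ with $\|a-b\|\le\ell+1$. By Minkowski's inequality, it suffices to show that $\bar\E\,T(a,b)^2\le C\ell^{16}$.

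Let $W=a+B(\ell+7)$, and let $s$ be the sixth largest of the values $\tau_w$, $w\in W$. Call $w\in W$ \emph{heavy} if $t_w>s$. At most five vertices are heavy, and $a$ and $b$ are not. Therefore one of the six lattice rays from $a$ has no heavy vertex. The same is true of one of the six lattice rays from $b$, and of one of the six circuits $a+\partial B(\ell+j)$, $2\le j\le7$. Together these contain a path from $a$ to $b$ in $W$, so $T(a,b)\le|W|s$.

Finally, $s$ is the minimum of $\tau_w$ over some six-element subset of $W$. Summing over all such subsets gives
\[
\bar\E\,T(a,b)^2\le|W|^2\binom{|W|}{6}\E\min\{\tau_1,\dots,\tau_6\}^2\le C\ell^{16}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:Dk}
We have $\sup_k\E T_k^2<\infty$ and $\lim_{k\to\infty}\E D_k^2=0$.
\end{lem}

\begin{proof}
Let $Z_k=\bar\E D_k^2$. Applying Lemma~\ref{lem:crude} to a vertex of $\cO_k^-$ and a vertex of $\cO_k^+$ gives
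\[
Z_k\le\bar\E T_k^2\le CN_k^{18}.
\]
By Lemma~\ref{lem:moments}, the first claim holds and $(Z_k)$ is bounded in $L^2$. So it is enough to show that $Z_k\to0$ in probability.

As $r\to\infty$, the variables $(\min\{\tau_1,\dots,\tau_r\}-I)^2$ decrease to zero almost surely, and they are integrable for $r\ge6$. Their means therefore tend to zero. By \eqref{eq:many}, $\bar\E\xi_i^2\to0$ for almost every $\eta$.

Now apply \eqref{eq:key} with $a$ the first vertex of $\gamma$ on $\cO_k^-$ and $b=z_k$. Then $D(a,b)=D_k$. The sum has $N_k$ terms, and all their indices exceed $N(0,\cO_k^-)$, which tends to infinity. By Minkowski's inequality,
\[
\frac{Z_k}{1+N_k^2}\le\sup_{i>N(0,\cO_k^-)}\bar\E\xi_i^2\longrightarrow0\quad\text{for almost every }\eta .
\]
Since $(N_k)$ is tight, $Z_k\to0$ in probability.
\end{proof}

We use the Efron--Stein inequality in the following form \cite[Theorem~3.1]{BLM}. If $f$ is a square-integrable function of independent random elements $X_0,\dots,X_r$, and $f_k$ is a measurable function of $(X_j)_{j\ne k}$, then
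\[
\Var f\le\sum_{k=0}^r\E(f-f_k)^2 .
\]

Fix $q\ge0$ and let $f=D(0,\cO_q^+)$. By \eqref{eq:add} and the nonnegativity of $D$, we have $0\le f\le D_0+\dots+D_q$, so $f\in L^2$. For $0\le k\le q$, let $X_k$ be the family of weights in $A_k$, and let $X_{q+1}$ be the family of weights in $\bigcup_{j>q}A_j$. Define
\[
f_k=D(0,\cO_k^-)+D(\cO_k^+,\cO_q^+)\quad(0\le k\le q),\qquad f_{q+1}=D(0,\cO_q^-).
\]
The set $\cO_k^-$ and the passage times from $0$ to it are determined by $(X_j)_{j<k}$, because a path can be stopped at its first visit to $\cO_k^-$. The circuits $\cO_k^+$ and $\cO_q^+$, and the passage times between them, are determined by $(X_j)_{j>k}$, because a path can be started at its last visit to $\cO_k^+$. Thus $f_k$ does not depend on $X_k$, for any $0\le k\le q+1$. By \eqref{eq:add}, $f-f_k=D_k$ for $k\le q$, and $f-f_{q+1}=D_q$. Lemma~\ref{lem:Dk} now gives
\begin{equation}\label{eq:es}
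\Var D(0,\cO_q^+)\le\sum_{k=0}^q\E D_k^2+\E D_q^2=o(q).
\end{equation}

Finally, let $2^q\le n<2^{q+1}$. From \eqref{eq:sandwich} and $IN_q\le T_q$, we get
\[
|D(0,\partial B(n))-D(0,\cO_q^+)|\le T_q .
\]
The triangle inequality for standard deviations, \eqref{eq:es} and Lemma~\ref{lem:Dk} yield
\begin{align*}
\Bigl|\sqrt{\Var T(0,\partial B(n))}-I\sqrt{\Var N(0,\partial B(n))}\Bigr|
&\le\sqrt{\Var D(0,\partial B(n))}\\
&\le\sqrt{\Var D(0,\cO_q^+)}+\|T_q\|_2=o\bigl(\sqrt{\log n}\bigr).
\end{align*}
By \eqref{eq:yao}, $\Var T(0,\partial B(n))/\log n\to I^2\sigma^2$, which is \eqref{eq:var}. \qed

\end{document}
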